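\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\title{Spectral distribution of the free Jacobi process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamdi's description of the law of $PU_tQU_t^*P$, where $P,Q$ are arbitrary projections and $U_t$ is a free unitary Brownian motion, free from $\{P,Q\}$. The point is to show that, for the associated symmetries $R,S$, the law of $RU_tSU_t^*$ has a continuous density once its forced atoms at $\pm1$ are removed. In the variable $(z+1/z)/2$, each characteristic curve of the underlying PDE solves a linear equation with constant coefficients. Boundedness and continuity of the density both follow from this equation. The bound we obtain is explicit and does not depend on the projections.
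\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathscr A,\tau)$ be a tracial $W^*$-probability space containing two projections $P,Q$ and a free unitary Brownian motion $(U_t)_{t\ge0}$ that is free from $\{P,Q\}$. We study the law $\mu_t$ of $X_t=PU_tQU_t^*P$. Compressed by $P$, this is Demni's free Jacobi process \cite{Dem}. It describes the angles between the two projections during Voiculescu's liberation process \cite{Voi}.

For $P=Q$ of trace $1/2$, the measure $\mu_t$ was computed by Demni, Hamdi and Hmidi \cite{DHH}. Collins and Kemp \cite{CK} proved its regularity for any two projections of trace $1/2$. For arbitrary traces, Izumi and Ueda \cite{IU} obtained a subordination relation governed by a Loewner equation. The general case was settled by Hamdi \cite{Ham3}, through the law $\nu_t$ of the unitary $RU_tSU_t^*$, where $R=2P-I$ and $S=2Q-I$. We identify the unit circle $\T$ with $(-\pi,\pi]$ and write
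\[
\alpha=\tau(R),\qquad \beta=\tau(S),\qquad a=\frac{|\alpha-\beta|}2,\qquad b=\frac{|\alpha+\beta|}2 .
\]
The theorem we prove is his \cite[Theorems 1.1 and 4.1]{Ham3}, with an explicit bound added.

\begin{teo}\label{main}
For every $t>0$ there is an even continuous function $\kappa_t$ on $\T$, with $0\le\kappa_t\le\sqrt{10+30/t^2}$, such that
\begin{equation}\label{nu}
\nu_t=a\delta_\pi+b\delta_0+\kappa_t(\theta)\frac{d\theta}{2\pi}
\end{equation}
and
\begin{equation}\label{mu}
\begin{split}
\mu_t={}&\big(1-\min\{\tau(P),\tau(Q)\}\big)\delta_0+\max\{\tau(P)+\tau(Q)-1,0\}\,\delta_1\\
&+\frac{\kappa_t(2\arccos\sqrt x)}{2\pi\sqrt{x(1-x)}}\,{\bf 1}_{(0,1)}(x)\,dx .
\end{split}
\end{equation}
\end{teo}

The formula for $\kappa_t$ given in \cite{Ham3} is also recovered, in Theorem \ref{density}.

The difficulty is to control, up to the circle, a function $K^2$ that is constant along the characteristic curves of the PDE for the Herglotz transform of $\nu_t$. In \cite{Ham3} this control is imported from \cite{Ham1,Ham2}. There it is obtained from the conformal maps of the Loewner flow, the global inversion theory of Belinschi and Bercovici \cite{BB}, estimates of angular derivatives, and an explicit formula for the flow that keeps the Loewner domains away from $\pm1$.

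We need none of these tools. If $w$ is a characteristic curve, then $c=(w+1/w)/2$ satisfies
\[
\ddot c=Ec+\alpha\beta,\qquad E=K^2+(a+b)^2 .
\]
A large value of $E$ would force the curve either to turn by more than $\pi$ or to approach the origin. The first is impossible because the curve cannot cross the real axis, and the second because $E$ is bounded near the origin. So $E$ is bounded, and a classical lemma of Koebe then gives its continuity. Apart from the free It\^o formula, the proof uses only textbook facts.

Several ingredients are due to others. The PDE and its conserved quantity come from \cite{IU,DHm,Ham1}, and the relation between the moments of $\mu_t$ and $\nu_t$ from \cite{DHH,Ham1}. We rederive them in a few lines. Characteristic curves were integrated explicitly, for real starting points or near the origin, in \cite{DHm,Ham1,DHa}, and the linear equation above is another form of that integrability. Deducing boundary continuity from uniqueness theorems for analytic functions is a method we take from Belinschi's work on free convolution \cite{Bel}. Our contribution is the a priori estimate of Proposition \ref{bound} and its use in Proposition \ref{cont}.

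Section 2 collects the classical facts we need. Section 3 sets up the PDE and its characteristic curves. Theorem \ref{main} is proved in Section 4, and Section 5 discusses two special cases.

\section{Preliminaries}

\subsection{The Herglotz transform}
For a finite positive measure $\sigma$ on $\T$ and $z$ in the open unit disc $\D$, put
\[
H_\sigma(z)=\int_\T\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\sigma(\theta),\qquad\text{so that}\qquad |H_\sigma(z)|\le\sigma(\T)\frac{1+|z|}{1-|z|}.
\]
The real part of $H_\sigma$ is the Poisson integral of $\sigma$. If it extends continuously to $\overline\D$, then its boundary function is the density of $\sigma$ with respect to $d\theta/2\pi$.

\subsection{Koebe's lemma}
A bounded analytic function on $\D$ has radial limits almost everywhere (Fatou). If these vanish on a set of positive measure, the function is zero (F.\ and M.\ Riesz). See \cite{Koo} for both facts. We recall a standard consequence, with its proof.

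\begin{lem}[Koebe]\label{koebe}
Let $F$ be bounded and analytic on $\D$. Suppose that $\sup_{\Gamma_n}|F|\to0$ for some connected sets $\Gamma_n\subset\D$ of diameter at least $\delta>0$. Then $F\equiv0$.
\end{lem}

\begin{proof}
Assume $F\not\equiv0$ and fix $r<1$. Surround each zero of $F$ in $\{|w|\le r\}$ by a circle in $\D$ that has diameter less than $\delta$ and carries no zero. For large $n$, the set $\Gamma_n$ misses these circles and is too large to lie inside one of them. Outside them, $|F|$ is bounded below on $\{|w|\le r\}$. Hence $\Gamma_n$ misses $\{|w|\le r\}$ for large $n$.

So the $\Gamma_n$ tend to $\T$, and their radial projections are eventually arcs of length at least $\delta/2$. Infinitely many of these contain a common arc. The radial limits of $F$ vanish almost everywhere on that arc, a contradiction.
\end{proof}

\subsection{The free unitary Brownian motion}
We realize $U_t$ as the solution of $dU_t=i\,dB_t\,U_t-\frac12U_t\,dt$, $U_0=I$, where $B$ is a free additive Brownian motion that is free from $\{P,Q\}$ \cite{Bia}. In the free It\^o formula \cite{BS}, stochastic integrals have trace zero and $dB_t\,W\,dB_t=\tau(W)\,dt$ for adapted $W$.

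\section{Reminder and notations}

Write $Q_t=U_tQU_t^*$, $S_t=U_tSU_t^*$, $Y_t=RS_t$ and $f_n(t)=\tau(Y_t^n)$. Since $RY_tR=Y_t^{-1}$, the measure $\nu_t$ is symmetric and the $f_n$ are real. The same relation shows that $RY_t^k$ is conjugate to $R$ for even $k$ and to $S_t$ for odd $k$. Thus
\begin{equation}\label{odd}
\tau(RY_t^k)=\frac{\alpha+\beta}2+(-1)^k\,\frac{\alpha-\beta}2,\qquad k\in\mathbb Z .
\end{equation}
The operator $Y_t$ is the identity on the ranges of $P\wedge Q_t$ and $(I-P)\wedge(I-Q_t)$. The inequality $\tau(p\wedge q)\ge\tau(p)+\tau(q)-1$ therefore gives $\nu_t\{0\}\ge b$. Replacing $S$ by $-S$ gives $\nu_t\{\pi\}\ge a$.

Let
\[
H(t,z)=H_{\nu_t}(z)=1+2\sum_{n\ge1}f_n(t)z^n,\qquad V(z)=a\frac{1-z}{1+z}+b\frac{1+z}{1-z}.
\]
Here $V$ is the Herglotz transform of $a\delta_\pi+b\delta_0\le\nu_t$, so for $t\ge0$ and $z\in\D$,
\begin{equation}\label{order}
0\le\Re V\le\Re H,\qquad \Re H>0,\qquad |H|,\ |V|\le\frac{1+|z|}{1-|z|}.
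\end{equation}
We set
\[
K^2=H^2-V^2,\qquad E=K^2+(a+b)^2,\qquad J(z)=\frac12\Big(z+\frac1z\Big).
\]
From $\alpha\beta=b^2-a^2$ and $\alpha^2+\beta^2=2(a^2+b^2)$ we get
\begin{equation}\label{V}
V(z)^2-(a+b)^2=\frac{4b^2z}{(1-z)^2}-\frac{4a^2z}{(1+z)^2}=\frac{2\alpha\beta J(z)+\alpha^2+\beta^2}{J(z)^2-1}.
\end{equation}

The next lemma is the PDE of \cite[Section 2]{Ham1}.

\begin{lem}\label{pde}
The function $H$ is $C^1$ on $[0,\infty)\times\D$ and $\partial_tH=-\frac z2\partial_zE$. Consequently $\partial_tE+zH\partial_zE=0$.
\end{lem}

\begin{proof}
It\^o's formula gives $dS_t=i[dB_t,S_t]+(\beta-S_t)\,dt$. Hence, for adapted $W$,
\[
dS_t\,W\,dS_t=2\big(\tau(W)-\tau(WS_t)S_t\big)\,dt .
\]
Put $W_k=Y_t^{k-1}R$, so that $\tau(W_kS_t)=f_k$. By \eqref{odd}, $\epsilon_k:=\tau(W_k)$ is $\alpha$ for odd $k$ and $\beta$ for even $k$. By traciality,
\[
df_n=n\,\tau(W_n\,dS_t)+\frac n2\sum_{k=1}^{n-1}\tau(W_{n-k}\,dS_t\,W_k\,dS_t)
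=n\sum_{k=0}^{n-1}(\epsilon_k\epsilon_{n-k}-f_kf_{n-k})\,dt ,
\]
that is,
\[
\frac{f_n'}n=n\big(b^2+(-1)^na^2\big)-\sum_{k=0}^{n-1}f_kf_{n-k}.
\]
In particular $|f_n'|\le2n^2$, so $H$ is $C^1$. On the right, the first term is the coefficient of $z^n$ in $V^2/4$, by \eqref{V}, and the sum is the coefficient of $z^n$ in $H^2/4$. Hence $E=1-4\sum_{n\ge1}f_n'z^n/n$, which gives the first equation. The second follows from $\partial_tE=2H\partial_tH$.
\end{proof}

Fix $t>0$ and $z\in\D\setminus\{0\}$. The characteristic curve ending at $z$ is the solution $w_s=w_s(z)$ of
\begin{equation}\label{char}
\dot w_s=w_sH(s,w_s),\qquad w_t=z,
\end{equation}
where the dot stands for $d/ds$. Since $\Re H>0$, the modulus $|w_s|$ decreases when $s$ decreases. So the solution exists on all of $[0,t]$, stays in $\D\setminus\{0\}$, and depends continuously on $z$. By Lemma \ref{pde},
\begin{equation}\label{cons}
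E(s,w_s)=E(t,z),\qquad 0\le s\le t .
\end{equation}

\begin{lem}\label{linear}
With $E=E(t,z)$, the function $c(s)=J(w_s)$ satisfies on $[0,t]$
\begin{align}
\dot c^{\,2}&=E(c^2-1)+2\alpha\beta c+\alpha^2+\beta^2,\label{energy}\\
\ddot c&=Ec+\alpha\beta.\label{ode}
\end{align}
\end{lem}

\begin{proof}
We have $\dot c=\frac12(w_s-w_s^{-1})H(s,w_s)$, which is $C^1$ and never zero. Its square is $(c^2-1)H(s,w_s)^2$, so \eqref{V} and \eqref{cons} give \eqref{energy}. Differentiate and divide by $2\dot c$ to get \eqref{ode}.
\end{proof}

\section{Analysis of the spectral distribution of $RU_tSU_t^*$}

We first describe $\nu_t$, and then deduce Theorem \ref{main}. For $q\in\mathbb C$, write $\Re\sqrt q=\sqrt{(|q|+\Re q)/2}$. This is a continuous function on the whole plane.

\begin{teo}\label{density}
For every $t>0$, the function $K(t,\cdot)^2$ extends continuously to $\overline\D$. The decomposition \eqref{nu} holds with $\kappa_t$ even, continuous and at most $\sqrt{10+30/t^2}$. For $\theta\ne0,\pi$,
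\begin{equation}\label{kappa}
\kappa_t(\theta)=\Re\sqrt{K(t,e^{i\theta})^2+(a+b)^2-\frac{2\alpha\beta\cos\theta+\alpha^2+\beta^2}{\sin^2\theta}}\,.
\end{equation}
\end{teo}

With $r_\pm=-\alpha\beta\pm\sqrt{(1-\alpha^2)(1-\beta^2)}$, the fraction in \eqref{kappa} equals $1+(\cos\theta-r_+)(\cos\theta-r_-)/\sin^2\theta$. So \eqref{kappa} is the formula of \cite[Theorem 4.1]{Ham3}. The proof rests on two propositions.

\begin{pro}\label{bound}
For all $t>0$ and $z\in\D$, we have $|E(t,z)|\le\max\{9,\,3\pi^2/t^2\}$.
\end{pro}

\begin{proof}
By \eqref{order}, $|E(s,w)|\le4+4+1=9$ for all $s$ whenever $|w|\le1/3$. Suppose that $E=E(t,z)$ satisfies $|E|>9$. By \eqref{cons}, the characteristic curve ending at $z$ then has $|w_s|>1/3$ for all $s\in[0,t]$. Write $E=M^2$ with $\Re M\ge0$.

\emph{The curve cannot turn by more than $\pi$.} Since $H$ is real on $(-1,1)$, a solution of \eqref{char} either stays on this diameter or never meets it. So $\arg w_s$ varies by less than $\pi$. Its derivative is $\Im H(s,w_s)$, and hence $|\Im H(s,w_s)|\le\pi/t$ for some $s$. At the point $(s,w_s)$, \eqref{order} gives
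\begin{equation}\label{first}
\Re E\ \ge\ (\Re H)^2-(\Re V)^2+(\Im V)^2-(\Im H)^2\ \ge\ -\pi^2/t^2 .
\end{equation}

\emph{The curve cannot grow quickly.} Put $A_\pm=Ec+\alpha\beta\pm M\dot c$. By \eqref{ode} and \eqref{energy},
\[
\dot A_\pm=\pm MA_\pm,\qquad A_+A_-=(E-\alpha^2)(E-\beta^2).
\]
From $1/3<|w_s|<1$ we get $|c|\le5/3$ and $|c^2-1|=\frac14|w_s-w_s^{-1}|^2\le25/9$. As $|E|>9$, it follows that $|Ec+\alpha\beta|\le2|E|$ and, by \eqref{energy}, that $|\dot c|^2\le4|E|$. Thus $|A_\pm|\le4|E|$ on $[0,t]$, and
\[
e^{t\Re M}\Big(\frac89|E|\Big)^2\le e^{t\Re M}|A_+(0)A_-(0)|=|A_+(t)A_-(0)|\le16|E|^2 .
\]
Therefore $e^{t\Re M}\le81/4<e^\pi$, so $\Re M\le\pi/t$.

Together with \eqref{first}, this yields $|E|=2(\Re M)^2-\Re E\le3\pi^2/t^2$.
\end{proof}

\begin{pro}\label{cont}
For every $t>0$, the function $E(t,\cdot)$ extends continuously to $\overline\D$.
\end{pro}

\begin{proof}
Fix $\zeta$ with $|\zeta|=1$. It suffices to show that $E(t,z)$ has a limit as $z\to\zeta$ in $\D$.

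\emph{For each $s\in(0,t)$, the point $w_s(z)$ has a limit as $z\to\zeta$.} Solving \eqref{ode} from time $s$ to time $t$ gives $J(z)=\Phi(w_s(z))$, where, with $h=t-s$ and $M^2=E(s,w)$,
\[
\Phi(w)=J(w)\cosh(hM)+\frac{w-w^{-1}}2\,H(s,w)\,\frac{\sinh(hM)}M+\alpha\beta\,\frac{\cosh(hM)-1}{M^2}.
\]
The three functions of $M$ appearing here are entire functions of $M^2$. By Proposition \ref{bound}, $E(s,\cdot)$ is bounded on $\D$. So is $(w^2-1)H(s,w)$, because $H^2=K^2+V^2$. Hence
\[
F(w)=w\big(\Phi(w)-J(\zeta)\big)
\]
is bounded and analytic on $\D$. The quantity $F(w_s(z))=w_s(z)\big(J(z)-J(\zeta)\big)$ is never zero, and it tends to zero as $z\to\zeta$. If $w_s(z)$ had no limit, there would be $z_n,z_n'\to\zeta$ with $|w_s(z_n)-w_s(z_n')|\ge\delta>0$. The images of the segments $[z_n,z_n']$ under $w_s$ would then contradict Lemma \ref{koebe}.

\emph{The limiting curve determines the limit of $E$.} Let $z_n\to\zeta$ with $E(t,z_n)\to E_*$, and put $c_n(s)=J(w_s(z_n))$. Then $c_n(t)\to J(\zeta)$, and $\dot c_n(t)$ is bounded by \eqref{energy}. By \eqref{ode}, a subsequence of $(c_n)$ converges in $C^2[0,t]$ to a function $c$ that satisfies \eqref{energy} and \eqref{ode} with $E=E_*$. These two equations give
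\[
E_*=c\,\ddot c-\dot c^{\,2}+\alpha\beta c+\alpha^2+\beta^2 .
\]
By the first step, $c$ does not depend on the sequence $(z_n)$, so neither does $E_*$. Since $E(t,\cdot)$ is bounded, it has a limit at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
By the two propositions, $K(t,\cdot)^2$ is continuous on $\overline\D$ and bounded by $10+30/t^2$. The Poisson integral of the positive measure $\nu_t-a\delta_\pi-b\delta_0$ is
\[
u=\Re(H-V)=\Re\sqrt{K^2+V^2}-\Re V .
\]
The right side is continuous on $\overline\D$ away from the poles of $V$. By \eqref{order}, both factors of $K^2=(H-V)(H+V)$ have modulus at least $u$. One of them has modulus at least $|V|$, since they differ by $2V$. Hence
\[
u\cdot\max\{u,|V|\}\le|K^2| .
\]
This shows that $u^2\le10+30/t^2$, and that $u$ tends to zero at any pole of $V$. So $u$ extends continuously to $\overline\D$, and \eqref{nu} holds with $\kappa_t(\theta)=u(e^{i\theta})$. This function is even because $\nu_t$ is symmetric. Finally, for $\theta\ne0,\pi$ we have $\Re V(e^{i\theta})=0$ and $J(e^{i\theta})=\cos\theta$, so \eqref{V} gives \eqref{kappa}.
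\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{mu} remains. The operator
\[
C=(P+Q_t-I)^2=\tfrac14(2+Y_t+Y_t^{-1})
\]
satisfies $PC=CP=X_t$. For $n\ge1$, $C^n$ is a Laurent polynomial in $Y_t$ that takes the value $1$ at $1$ and the value $0$ at $-1$. So $\tau(RC^n)=(\alpha+\beta)/2$ by \eqref{odd}. Using $P=(I+R)/2$ and \eqref{nu}, we obtain
\[
\tau(X_t^n)=\tfrac12\tau(RC^n)+\tfrac12\tau(C^n)=\frac{\alpha+\beta}4+\frac b2+\int_0^\pi\cos^{2n}(\theta/2)\,\kappa_t(\theta)\frac{d\theta}{2\pi}.
\]
The constant term equals $\max\{\tau(P)+\tau(Q)-1,0\}$. Substituting $x=\cos^2(\theta/2)$, for which $|d\theta|=dx/\sqrt{x(1-x)}$, we see that the two sides of \eqref{mu} have the same moments of order $n\ge1$. They also have the same total mass, since the three terms on the right have masses
\[
\frac{1+a}2-\frac{\alpha+\beta}4,\qquad \frac b2+\frac{\alpha+\beta}4,\qquad \frac{1-a-b}2 .
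\]
A measure on $[0,1]$ is determined by its moments, so \eqref{mu} follows.
\end{proof}

\section{Special cases}

\subsection{Free initial operators}
If $R$ and $S$ are free, so are $R$ and $S_t$, and $\nu_t$ does not depend on $t$. Lemma \ref{pde} then gives $E\equiv1$, and \eqref{kappa} becomes
\[
\kappa_t(\theta)=\frac{\sqrt{\max\{(r_+-\cos\theta)(\cos\theta-r_-),0\}}}{|\sin\theta|}.
\]
With \eqref{mu}, this is the known law for two free projections \cite[Example 3.6.7]{VDN}. When $\alpha=\beta=0$ we find $\kappa_t\equiv1$. So the density of $\mu_t$, which is always continuous on $(0,1)$, can be unbounded at the endpoints.

\subsection{Initial operators with $\alpha\ne\pm\beta$}
In this case the density of $\mu_t$ is continuous on the closed interval $[0,1]$. Let $q$ be the radicand in \eqref{kappa}. As $\theta\to0$ we have $\Re q\sim-4b^2/\theta^2$ with $b>0$. Also $\Im q\to0$, because $E(t,\cdot)$ is continuous on $\overline\D$ and real on $[-1,1]$. Hence
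\[
\kappa_t(\theta)^2=\frac{(\Im q)^2}{2(|q|-\Re q)}=o(\theta^2).
\]
Since $2\sqrt{x(1-x)}=\sin\theta$, the density in \eqref{mu} tends to zero as $x\to1$. The same argument at $\theta=\pi$, using $a>0$, shows that it tends to zero as $x\to0$.

\end{document}
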